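\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\wt}{wt}

\title{Covering $\F_2^n$ with Hamming Balls:\\ A Short Proof with the Optimal Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In response to a question of Green, Jaber and Kumar proved that if $n$ is large and $\F_2^n$ is covered by a set $S$ and two Hamming balls of radius $r<n/2-7$, each taken in its own basis, then $S+S=\F_2^n$. We give a self-contained proof of about one page. The hardest part of their argument, the reduction of a matrix to binormal form, is replaced by a short induction that deletes two coordinates at a time. Our proof works for every $n$ and every $r<n/2-1$, which is the optimal range of integer radii.
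\end{abstract}

\section{Introduction}

The sumset of a dense set $A\subseteq\F_2^n$ always contains a large coset. If $A$ has density $\alpha$, a theorem of Sanders \cite{San11} provides one of dimension $\Omega(\alpha n)$. Density alone does not give bounded codimension: Hamming balls of radius $n/2-\Theta(\sqrt n)$, the analogues of Ruzsa's niveau sets \cite{Ruz91}, are counterexamples \cite[Theorem 9.4]{Gre05}. Green \cite[Problem 53]{Gre} asked whether a partition does better.

\begin{question}\label{q:partition}
Must every partition of $\F_2^n$ into $K$ parts have a part $A$ for which $A+A$ contains a coset of codimension $O_K(1)$?
\end{question}

Jaber and Kumar \cite[Theorem 1]{JK26} answered this for $K=3$ when two of the sets are Hamming balls in arbitrary bases. They proved the following theorem for sufficiently large $n$ and $r<n/2-7$. Here $B_r(x)$ is the Hamming ball of radius $r$ centered at $x$.

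\begin{restatable}{thm}{mainthm}\label{thm:main}
Let $0\le r<n/2-1$. Put $A_1=B_r(x_1)$ and $A_2=LB_r(x_2)$, where $x_1,x_2\in\F_2^n$ and $L$ is an invertible linear map on $\F_2^n$. If $A_1\cup A_2\cup S=\F_2^n$, then $S+S=\F_2^n$.
\end{restatable}

In particular, three balls of such a radius never cover $\F_2^n$, whatever their bases, because the sumset of a third ball $L'B_r(x_3)$ misses $L'1^n$.

We give a simpler proof of this theorem, using only basic linear algebra. The range of $r$ that it yields is optimal. For an integer $r\ge n/2-1$, let $S$ be the complement of $B_r(0)\cup B_r(1^n)$. Any string in $S$ has weight exactly $n/2$, so $S+S$ contains no string of odd weight.

\subsection{Related Work}

\subsubsection{The proof of Jaber and Kumar}
The plan of our proof comes from \cite{JK26}: find a large coset that avoids one ball and is invariant under two prescribed shifts, and then find a point in it that is nearly balanced in the basis of the other ball. Our Lemma~\ref{lem:heavy} is a tighter form of their Lemma 1.

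The main simplification is in the second step. Jaber and Kumar, following \cite{EFIN87}, pass to a parity-check matrix and bring it to \emph{binormal form} through a case analysis of row and column operations. They also need reductions to the case where $4$ divides $n$ and the subspace contains $1^n$. We replace all of this \cite[Section 6]{JK26} by the induction in Section~\ref{sec:balanced}. We also replace their counting argument \cite[Lemma 2]{JK26} by an inspection of four points.

\subsubsection{Codes with forbidden weights}
Enomoto, Frankl, Ito, and Nomura \cite{EFIN87} introduced binormal forms to show that a binary linear code of length $4t$ and dimension greater than $2t$ has a word of weight $2t$. See \cite[Section 3.2]{BDLP24} for an account of later results of this kind. Our Lemma~\ref{lem:balanced} is an affine version of their theorem, and the idea of building a balanced word from pairs of unequal coordinates is theirs. What we contribute is the short proof, which we have not seen elsewhere.

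Their theorem is in turn immediate from Lemma~\ref{lem:balanced}. Pass to the even-weight subcode, delete the last coordinate, and apply the lemma with $n=4t-1$ and $k=2t-1$. The resulting word has weight $2t-1$ or $2t$, and restoring its parity bit makes the weight $2t$.

\subsection{Open Questions}

Two antipodal balls of integer radius $r\ge(n-1)/2$ already cover $\F_2^n$. For coverings by three balls, Theorem~\ref{thm:main} therefore leaves only one case undecided, namely $n$ even and $r=n/2-1$. Our argument also does not address coverings by four or more balls, a problem raised in \cite{JK26}, or Question~\ref{q:partition} for three arbitrary sets.

\subsection{Organization}

We fix notation in Section~\ref{sec:prelim}. In Section~\ref{sec:main} we state two lemmas and deduce Theorem~\ref{thm:main} from them. The lemmas are proved in Sections~\ref{sec:heavy} and~\ref{sec:balanced}.

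\section{Preliminaries}\label{sec:prelim}

We write $e_1,\dots,e_n$ for the standard basis of $\F_2^n$ and $1^n$ for the all-ones string. The \emph{weight} $\wt(x)$ counts the ones in $x$, so $\wt(x)+\wt(x+1^n)=n$. We set
\[
B_r(x)=\{y\in\F_2^n\mid \wt(x+y)\le r\}
\qquad\text{and}\qquad
LB_r(x)=\{Ly\mid y\in B_r(x)\}.
\]
The \emph{sumset} of $S$ is $S+S=\{s+s'\mid s,s'\in S\}$.

A \emph{coset} is a set $C=v+V$ with $V$ a linear subspace, and its dimension is $\dim V$. If some point of $C$ satisfies a given affine equation, then the points of $C$ that satisfy it form a coset of dimension at least $\dim C-1$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We recall the statement to be proved.

\mainthm*

Two lemmas are needed. The first finds a large coset that avoids a ball and is invariant under two given shifts.

\begin{restatable}{lemma}{heavylemma}\label{lem:heavy}
Let $k\ge1$ be an integer, let $n>2k$, and let $u,z\in\F_2^n$. There is a coset $C\subseteq\F_2^n$ of dimension $n-k$ such that $C+u=C+z=C$ and every string in $C$ has weight at least $k$.
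\end{restatable}

The second finds a nearly balanced string in any large coset.

\begin{restatable}{lemma}{balancedlemma}\label{lem:balanced}
Let $k\ge0$ be an integer and let $n>2k$. Every coset $C\subseteq\F_2^n$ of dimension greater than $k$ contains a string with at least $k$ ones and at least $k$ zeros.
\end{restatable}

To write a given $z$ as a sum of two elements of $S$, we look for a parallelogram with sides $z$ and $L1^n$ that has three corners in $S$. Lemma~\ref{lem:heavy} keeps all four corners out of $A_1$, and Lemma~\ref{lem:balanced} keeps two of them out of $A_2$. The other two are antipodal in the basis of $A_2$, so they cannot both lie in $A_2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $z\in\F_2^n$. Let $k=\lfloor r\rfloor+1$, so that $n>2k$. Put $u=L1^n$ and $\varphi(x)=L^{-1}x+x_2$. For every $x$,
\[
x\notin A_2\iff \wt(\varphi(x))\ge k,
\qquad\text{and}\qquad
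\varphi(x+u)=\varphi(x)+1^n .
\]
Translating the coset of Lemma~\ref{lem:heavy} by $x_1$, we get a coset $C$ of dimension $n-k>k$ that is disjoint from $A_1$ and satisfies $C+u=C+z=C$. Thus $C\setminus A_2\subseteq S$.

Lemma~\ref{lem:balanced}, applied to the coset $\varphi(C)$, gives $x\in C$ such that $\varphi(x)$ and $\varphi(x+u)$ both have weight at least $k$. Hence $x$ and $x+u$ both lie in $S$. The weights of $\varphi(x+z)$ and $\varphi(x+u+z)$ add up to $n>2k$, so one of them is at least $k$. Hence $x+z$ or $x+u+z$ lies in $S$. In either case $z\in S+S$.
\end{proof}

\section{Proof of Lemma~\ref{lem:heavy}}\label{sec:heavy}

We define the coset by $k$ parity conditions on disjoint sets of coordinates.

\heavylemma*

\begin{proof}
Call a nonempty set $I$ of indices a \emph{block} if $\sum_{i\in I}(u_i,z_i)=0$ in $\F_2^2$. Among any four vectors in $\F_2^2$, one is zero or two are equal, so any four indices contain a block of size at most two. As $n\ge 2k+1$, we can greedily choose $k-1$ disjoint blocks of size at most two, and at least three indices remain. Three vectors in $\F_2^2$ are linearly dependent, so the remaining indices contain one more block. Call these blocks $I_1,\dots,I_k$, and let
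\[
C=\Big\{x\in\F_2^n \;\Big|\; \sum_{i\in I_j}x_i=1\text{ for } j=1,\dots,k\Big\}.
\]
The blocks are nonempty and disjoint, so $C$ is a coset of dimension $n-k$. Adding $u$ or $z$ to $x$ changes none of the $k$ sums. Finally, a string in $C$ has a one in each block, so its weight is at least $k$.
\end{proof}

\section{Proof of Lemma~\ref{lem:balanced}}\label{sec:balanced}

We ask whether the coset is closed under swapping coordinates. If it is, it contains a whole parity class. If it is not, an offending swap tells us which two coordinates to delete.

\balancedlemma*

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $k\ge1$ and write $C=v+V$.

Suppose first that $C$ is closed under all swaps of two coordinates, and hence under all permutations of the coordinates. Since $|C|\ge4$, it contains a nonconstant string. So for any $i\ne j$ it contains a string $y$ with $y_i\ne y_j$, together with the swapped string $y+e_i+e_j$. Thus $V$ contains every $e_i+e_j$, and $C$ contains all strings whose weight has the same parity as $\wt(v)$. One of these has weight $k$ or $k+1$, and it has at least $k$ zeros because $n\ge2k+1$.

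Otherwise, swapping two coordinates $i,j$ of some $y\in C$ gives a string outside $C$. Then $y_i\ne y_j$ and $e_i+e_j\notin V$. The set
\[
C'=\{x\in C\mid x_i+x_j=1\}
\]
contains $y$, so it is a coset of dimension greater than $k-1$. Two distinct strings of $C'$ that agreed outside $\{i,j\}$ would differ by $e_i+e_j$, which is not in $V$. Deleting coordinates $i$ and $j$ therefore maps $C'$ injectively onto a coset in $\F_2^{n-2}$ of the same dimension. Since $n-2>2(k-1)$, by induction that coset contains a string with at least $k-1$ ones and at least $k-1$ zeros. Its preimage in $C'$ has an additional one and an additional zero.
\end{proof}

\begin{thebibliography}{BDLP24}

\bibitem[BDLP24]{BDLP24}
S.~Boyadzhiyska, S.~Das, T.~Lesgourgues, and K.~Petrova.
\newblock Odd-Ramsey numbers of complete bipartite graphs.
\newblock arXiv:2410.05887, 2024.

\bibitem[EFIN87]{EFIN87}
H.~Enomoto, P.~Frankl, N.~Ito, and K.~Nomura.
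\newblock Codes with given distances.
\newblock \emph{Graphs and Combinatorics}, 3:25--38, 1987.

\bibitem[Gre]{Gre}
B.~Green.
\newblock 100 open problems.
\newblock Manuscript.

\bibitem[Gre05]{Gre05}
B.~Green.
\newblock Finite field models in additive combinatorics.
\newblock In \emph{Surveys in Combinatorics 2005}, pages 1--27. Cambridge University Press, 2005.

\bibitem[JK26]{JK26}
M.~Jaber and V.~M. Kumar.
\newblock Covering $\F_2^n$ with Hamming balls.
\newblock arXiv:2606.07918, 2026.

\bibitem[Ruz91]{Ruz91}
I.~Z. Ruzsa.
\newblock Arithmetic progressions in sumsets.
\newblock \emph{Acta Arithmetica}, 60(2):191--202, 1991.

\bibitem[San11]{San11}
T.~Sanders.
\newblock Green's sumset problem at density one half.
\newblock \emph{Acta Arithmetica}, 146(1):91--101, 2011.

\end{thebibliography}

\end{document}
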